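\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\Span{\operatorname{Span}}

\title{The optimal growth rate in the Tao--Vu theorem\\ on sum-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of an abelian group, and suppose that any $k+1$ distinct elements of $A$ include two whose sum lies in $A$. Tao and Vu proved that all but $C(k)$ elements of $A$ can be covered by at most $k$ finite subgroups, in each of which $A$ has density at least $1/C(k)$. Their argument gave no bound for $C(k)$. We show that the optimal constant is $C(k)=2^{\Theta(2^k)}$.

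We also show that, at the cost of a polynomial factor in the exponent of the density, the exceptional set can be given fewer than $2^{k+1}$ elements. This size is optimal up to a factor of four. In cyclic groups and in groups of odd order we obtain singly exponential bounds.
\end{abstract}

\section{Introduction}

Let $A$ be a finite subset of an abelian group $G$, written additively. Call two elements of $A$ \emph{adjacent} if they are distinct and their sum lies in $A$. A subset of $A$ with no adjacent pair is \emph{sum-avoiding}, and $\phi(A)$ denotes the largest size of a sum-avoiding subset.

Erd\H{o}s and Moser \cite{erdos} asked how small $\phi(A)$ can be for a set of $n$ integers. A greedy argument of Choi \cite{choi} gives a lower bound of order $\log n$. Sudakov, Szemer\'edi and Vu \cite{ssv} obtained the first superlogarithmic bound, and Sanders \cite{sanders} reached $(\log n)^{1+c}$; see \cite{beker,zhi} for explicit values of $c$. Ruzsa \cite{ruzsa} constructed sets with $\phi(A)\le\exp(O(\sqrt{\log n}))$.

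In a general group $\phi(A)$ does not control $|A|$, since every finite subgroup has $\phi=1$. Tao and Vu showed that subgroups are the only obstruction.

\begin{theorem}[Tao--Vu {\cite[Theorem 1.2]{tv}}]\label{tv}
For each $k\ge1$ there is a constant $C(k)$ with the following property. If $\phi(A)\le k$, then there are finite subgroups $H_1,\dots,H_m$ of $G$, with $0\le m\le k$, such that
\[
|A\setminus(H_1\cup\dots\cup H_m)|\le C(k)
\qquad\text{and}\qquad
|A\cap H_l|\ge |H_l|/C(k)\quad(1\le l\le m).
\]
If $m=k$, then $A\subseteq H_1\cup\dots\cup H_m$.
\end{theorem}

We call $A\setminus(H_1\cup\dots\cup H_m)$ the \emph{residual set}, and from now on $C(k)$ denotes the optimal constant. The proof in \cite{tv} uses nonstandard analysis, and its authors expected a finitary translation to give a bound of Ackermann type or worse. We know of no published explicit bound. Our main result determines the order of magnitude of $\log C(k)$.

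\begin{theorem}[Optimal growth rate]\label{main}
For $k\ge3$ we have
\[
2^{2^{k-3}}\le C(k)\le 2^{O(2^k)}.
\]
\end{theorem}

We dispose of the lower bound at once.

\begin{proposition}[A doubly exponential example]\label{example}
If $k\ge3$, then $C(k)\ge 2^{2^{k-3}}$.
\end{proposition}

\begin{proof}
Let $p$ be a large prime, let $\Sigma:=\{-1,1\}^{k-2}$, and let $G:=\F_p^k\times\F_2^\Sigma$. Write $V_l:=\{x\in\F_p^k:x_l=0\}$, and let $(e_\sigma)$ be the standard basis of $\F_2^\Sigma$. Put $X_\sigma:=\{((\sigma,0,t),e_\sigma):t\in\F_p\}$ and
\[
A:=\bigcup_{l=1}^{k-2}(V_l\times\F_2^\Sigma)\ \cup\ (V_{k-1}\times\{0\})\ \cup\ \bigcup_{\sigma\in\Sigma}X_\sigma .
\]
We have $X_\sigma+X_\sigma\subseteq V_{k-1}\times\{0\}$, and $X_\sigma+X_\tau\subseteq V_l\times\F_2^\Sigma$ whenever $\sigma_l\ne\tau_l$. Thus $A$ is a union of $k$ sets of pairwise adjacent elements, and $\phi(A)\le k$.

Apply Theorem \ref{tv}. Each resulting subgroup is a product $V\times W$ of vector spaces. Moreover $V\subseteq V_l$ for some $l\le k-1$, as otherwise $A$ would have density at most $k/p$ in $V\times W$. Since all but $C(k)$ elements of $V_l\times\{0\}$ are covered, for each $l\le k-2$ one of the subgroups has $V=V_l$. These $k-2$ subgroups miss every $X_\sigma$.

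At most two subgroups remain. One of them, $V\times W$, contains two points of $X_\sigma$ for at least half of all $\sigma$. Then $\dim V\ge2$, $\dim W\ge2^{k-3}$, and $V\not\subseteq V_l$ for $l\le k-2$. The density of $A$ in $V\times W$ is therefore at most $k/p+2^{-2^{k-3}}+2^k/p$. Let $p\to\infty$.
\end{proof}

In this example it is the density which is doubly exponential. The residual set can always be made far smaller.

\begin{theorem}[Small residual set]\label{residual}
Let $k\ge2$. The subgroups in Theorem \ref{tv} can be chosen so that the residual set has fewer than $2^{k+1}$ elements, and is empty if $m=k$, while $|A\cap H_l|\ge\exp(-2^kk^{O(1)})|H_l|$ for all $l$.
\end{theorem}

The bound $2^{k+1}$ cannot be lowered below $2^{k-1}$, whatever function of $k$ is allowed for the density. To see this, let $A\subseteq\F_p^{k-1}$ be the union of the coordinate hyperplanes and $\{-1,1\}^{k-1}$. As before $\phi(A)\le k$, and $A$ has density at most $(k+2^k)/p$ in any subgroup meeting $\{-1,1\}^{k-1}$.

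Proposition \ref{example} uses a large supply of elements of order two, and this is unavoidable. Write $G[2]:=\{x\in G:2x=0\}$.

\begin{theorem}[The case of few elements of order two]\label{odd}
Let $k\ge2$, and suppose that $G[2]$ is finite. The subgroups in Theorem \ref{tv} can be chosen so that the residual set has at most $\exp(k^{O(1)})$ elements, and is empty if $m=k$, while $|A\cap H_l|\ge(2|G[2]|)^{-k^{O(1)}}|H_l|$ for all $l$.
\end{theorem}

In particular, the constant $\exp(k^{O(1)})$ suffices for cyclic groups and for groups of odd order. An exponential loss is necessary there. Indeed, the Mersenne example $\{1,2,\dots,2^{k-1}\}\times H\subseteq\Z/(2^k-1)\Z\times H$ of \cite{tv} has $\phi\le k$, and it has density at most $k/(2^k-1)$ in every subgroup that it meets.

Here is an informal description of the proofs. We first cover $A$ by $\exp(k^{O(1)})$ \emph{cosets} of $m\le k$ subgroups $H_l$. As in \cite{tv}, the subgroups come from the Balog--Szemer\'edi--Gowers and Freiman theorems, after the progression part has been eliminated. We then have to enlarge the $H_l$ economically until they contain most of $A$.

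If this is impossible, submodularity produces many elements which are, in a suitable sense, independent modulo every $H_l$. We give these elements signs modulo each $H_l$, which sorts them into $2^m$ orthants. Within an orthant, subset sums cannot accumulate in the cosets covering $A$, so each orthant contains only $k^{O(1)}$ of the elements. This leads to Theorem \ref{residual}.

To remove the factor $k^{O(1)}$ from the exponent, we enlarge the groups by index two at a time, in a carefully chosen order. We charge the enlargements to the components of a system of bipartite graphs whose union has small independence number.

\section{Preliminaries}

Throughout, $k\ge2$ and $\phi(A)\le k$. Logarithms are to base two, and implied constants are absolute. We write $[m]:=\{1,\dots,m\}$ and $H_0:=\{0\}$, so that points are cosets of $H_0$.

We often use the following \emph{greedy bound}. If $B\subseteq A$ is linearly ordered and each element is adjacent to at most $D$ elements below it, then $|B|\le k(D+1)$. To prove this, repeatedly select the top element and delete it together with its neighbours.

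The \emph{span} of $y_1,\dots,y_n$ is the set of sums $\sum\epsilon_iy_i$ with $\epsilon_i\in\{-1,0,1\}$. The sequence is \emph{dissociated modulo} a subgroup $H$ if its $2^n$ subset sums are distinct modulo $H$. Equivalently, no term lies in the span of the others modulo $H$. We omit $H$ when it is trivial.

\begin{lemma}[Dissociated sequences]\label{diss}
Let $n\ge1$.
\begin{itemize}
\item[(i)] If $y_1,\dots,y_n\in A$ are dissociated, then at least $2^{n/k}-1$ of their non-empty subset sums lie in $A$.
\item[(ii)] If $P$ is the span of at most $n$ elements, then no $10n^2$ elements of $P+H$ are dissociated modulo $H$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that $N$ non-empty subsets have their sum in $A$. Partition any given subset into as few such subsets as possible. The sums of the parts are distinct, and by minimality they are sum-avoiding, so there are at most $k$ parts. Hence $2^n\le(N+1)^k$.

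For (ii), the subset sums of $10n^2$ elements of $P+H$ lie in at most $(20n^2+1)^n<2^{10n^2}$ cosets of $H$.
\end{proof}

A \emph{coset progression} of rank $d$ over a finite subgroup $H$ will mean a set
\[
P=H+\{n_1v_1+\dots+n_dv_d: n_i\in\Z,\ |n_i|\le N_i\},
\]
where the $N_i$ are positive integers. A function $h$ from a subset of $G$ to $\R$ is \emph{$T$-additive modulo $H$} if $\sum h(x_i)=\sum h(x'_j)$ whenever $\sum x_i\equiv\sum x_j'\pmod H$ and each sum has at most $T$ terms. Repeated terms and empty sums are allowed. We call the values of $h$ \emph{heights}. The next lemma is a form of the rectification principle; compare \cite{blr}.

\begin{lemma}[Rectification]\label{rect}
Let $P$ be a coset progression of rank $d$ over $H$, and let $T$ be a positive integer. There are a finite group $F\supseteq H$ with $|F|\le(2dT)^d|P|$, and a function $h\colon P\to\R$ which is $T$-additive modulo $H$ and non-zero on $P\setminus F$. In particular, if $P$ is the sum of $H$ and the span of $d$ elements, then $[F:H]\le(6dT)^d$.
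\end{lemma}

\begin{proof}
If $d=0$, take $F=H$. Otherwise let $\pi\colon\Z^d\to G/H$ send the standard basis to $v_1,\dots,v_d$, and let $D:=\prod[-N_i,N_i]$. Let $V\subseteq\R^d$ be the subspace spanned by $\ker\pi\cap2TD$. The group $\Z^d/(V\cap\Z^d)$ is free of finite rank, so there is a homomorphism $\ell\colon\Z^d\to\R$ with kernel $V\cap\Z^d$.

For $x\in P$ choose $u\in D\cap\Z^d$ with $\pi(u)=x+H$, and put $h(x):=\ell(u)$. By the choice of $V$, this function is $T$-additive modulo $H$. Its zeros lie in the group $F$ defined by $F/H=\pi(V\cap\Z^d)$.

Since $V$ has a basis in $\ker\pi\cap2TD$, each point of $V\cap\Z^d$ is congruent modulo $\ker\pi$ to an integer point of $2dTD$. These points are covered by $(2dT)^d$ translates of $D\cap\Z^d$, which gives the bound on $|F|$.
\end{proof}

Finally, we quote three standard results.

\begin{theorem}\label{tools}
Let $B\subseteq G$ be finite and non-empty, and let $K\ge2$.
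\begin{itemize}
\item[(i)] (Balog--Szemer\'edi--Gowers \cite[Section 2.5]{book}) If $b_1+b_2=b_3+b_4$ has at least $|B|^3/K$ solutions in $B$, then some $B'\subseteq B$ has $|B'|\ge K^{-O(1)}|B|$ and $|B'+B'|\le K^{O(1)}|B'|$.
\item[(ii)] (Pl\"unnecke--Ruzsa \cite[Section 6.5]{book}) If $|B+B|\le K|B|$, then the iterated sumsets satisfy $|sB-tB|\le K^{s+t}|B|$ for all $s,t\ge0$.
\item[(iii)] (Green--Ruzsa \cite[Theorem 1.1]{gr}) If $|B+B|\le K|B|$, then $B$ lies in a coset progression of rank $K^{O(1)}$ and cardinality at most $\exp(K^{O(1)})|B|$.
\end{itemize}
\end{theorem}

The progressions in \cite{gr} are not centred at the origin. Adjoining the base point as a generator and allowing negative coefficients puts them in our form, and multiplies the cardinality by at most $3\cdot2^d$.

\section{Covering by cosets}

This section is devoted to the following statement.

\begin{proposition}[Coset covering]\label{coset}
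There are finite subgroups $H_1,\dots,H_m$, with $0\le m\le k$, such that:
\begin{itemize}
\item[(i)] $|A\cap H_l|\ge\exp(-k^{O(1)})|H_l|$ for all $l\in[m]$;
\item[(ii)] a sum-avoiding subset of $A$ disjoint from $H_1\cup\dots\cup H_m$ has at most $k-m$ elements;
\item[(iii)] $A$ is covered by $\exp(k^{O(1)})$ cosets of $H_0,\dots,H_m$.
\end{itemize}
\end{proposition}

The first step is a quantitative substitute for the lemmas on wandering sets in \cite{tv}.

\begin{lemma}[Most heights vanish]\label{vanish}
Let $\beta$ be a positive integer and $R:=12k\beta^2$. Let $A_0\subseteq\dots\subseteq A_R\subseteq A$, and suppose that $E:=2^{-\beta}|A_R|\ge1$ and
\begin{equation}\label{closed}
|\{a\in A_j:a+x\in A\setminus A_{j+1}\}|\le E\qquad(0\le j<R,\ x\in G).
\end{equation}
If $P\subseteq G$ and $h\colon P\to\R$ is $2^R$-additive, then $h$ is non-zero on at most $2(6k)^{k+1}E$ elements of $A_1\cap P$.
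\end{lemma}

\begin{proof}
Extend $h$ additively to sums of at most $2^R$ elements of $P$, and write $\theta_i:=3E(6k)^i$. We first show that for each $y>0$ the set
\[
W:=\{a\in A_2\cap(P+P):y<h(a)\le2y\}
\]
has fewer than $\theta_k$ elements.

For $0\le j\le R-2$, let $W_j$ consist of the elements of $A_{j+2}$ which are sums of elements of $W$ with total height in $(2^jy,2^{j+1}y]$. Such a sum involves at most $2^R$ elements of $P$, so the $W_j$ are disjoint. Put $w_j:=|W_j|$, and note that $W_0=W$.

Let $j\le R-3$ and $b\in W_j$. By \eqref{closed}, all but $E$ of the neighbours $a$ of $b$ in $W_j$ have $a+b\in W_{j+1}$. Likewise, all but $E$ of its neighbours in $W_0\cup\dots\cup W_{j-1}\subseteq A_{j+1}$ have $a+b\in W_j\cup W_{j+1}$. Hence $b$ has at most $w_{j+1}+E$ neighbours in $W_j$, and at most
\begin{equation}\label{degree}
w_j+w_{j+1}+2E
\end{equation}
neighbours in $W_0\cup\dots\cup W_j$.

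We claim that $w_j<3E$ for some $j\le R-3$. Suppose not, and call $j\le R-3$ \emph{slow} if $w_{j+1}\le2w_j$. Suppose that $s$ slow indices have $w_j\in[\mu,2\mu)$. Ordering the union of these $W_j$ by $j$, we obtain $s\mu\le8k\mu$ from \eqref{degree} and the greedy bound. As $3E\le w_j\le2^\beta E$, there are at most $8k\beta$ slow indices. For the same reason, any $\beta$ consecutive indices include a slow one. Thus $R-2\le(8k\beta+1)\beta$, which is false. This proves the claim.

Now suppose that $w_0\ge\theta_k$. For $0\le i\le k$, let $j_i$ be the least $j$ with $w_{j+1}<\theta_i$. Then $j_0\ge\dots\ge j_k$, and the greedy bound gives
\[
\theta_i\le w_{j_i}\le k(\theta_i+E+1)\le2k\theta_i .
\]
By \eqref{degree}, an element of $W_{j_i}$ is equal or adjacent to at most $3k\theta_i$ elements of $W_0\cup\dots\cup W_{j_i}$. Since $\sum_{i'<i}3k\theta_{i'}<\theta_i$, we can choose elements of $W_{j_0},\dots,W_{j_k}$ in turn to form a sum-avoiding set of size $k+1$. This contradiction shows that $|W|<\theta_k$.

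Finally, order the elements of $A_1\cap P$ of positive height by their heights. For such an element $b$, all but $E$ of the neighbours $a$ below $b$ have $a+b\in W$, where $y=h(b)$. So there are at most $k(\theta_k+E+1)\le(6k)^{k+1}E$ elements of positive height. The same argument applies to $-h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coset}]
Put $\gamma:=1/(4k^2)$. We construct groups $H_1,H_2,\dots$ satisfying (i), together with non-empty sets $B_i\subseteq A$ such that
\begin{align}
|(x+B_i)\cap A|&\le\gamma|B_i| &&(x\notin H_i),\label{b1}\\
|B_i\cap(x+H_j)|&\le\gamma|B_i| &&(x\in G,\ 0\le j<i).\label{b2}
\end{align}
The construction will stop only when (iii) holds.

Suppose that $m$ steps have been made, and that $S$ is a sum-avoiding set of size $k+1-m$ disjoint from $H_1\cup\dots\cup H_m$. Pick $b_i\in B_i$ uniformly and independently. For $j<i$, the probability that $b_i+b_j\in A$ is at most $\mathbb P(b_i\in H_j)+\gamma\le2\gamma$. For $s\in S$, the probability that $s+b_i\in A$ is at most $\gamma$. Any two of these elements coincide with probability at most $\gamma$. Since $3\gamma\binom{k+1}2<1$, some choice gives a sum-avoiding set of size $k+1$, which is impossible. Thus the construction stops after $m\le k$ steps, and (ii) then holds.

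It remains to carry out step $i$, where $i\le k+1$. Let $\beta:=C_0k^2$ for a large absolute integer $C_0$, and set
\[
\eps:=2^{-\beta},\qquad R:=12k\beta^2,\qquad Q:=2(k+1)/\eps,\qquad j(s):=1+s(R+1).
\]
In this step a ``coset'' means a coset of one of $H_0,\dots,H_{i-1}$.

Choose $X_1\subseteq X_2\subseteq\cdots$ so that $X_t$ is a maximal subset of $A$ with at most $t$ points in each coset. Then $A\setminus X_t$ is covered by the cosets containing exactly $t$ points of $X_t$, and there are at most $(k+1)|X_t|/t$ of these. If $|X_1|<Q^{j(k)}$, then (iii) holds and we stop.

Otherwise, for $1\le j\le j(k)$ let $D_j:=X_t$, where $t$ is the largest integer with $|X_t|\ge Q^jt$. These sets decrease with $j$. Each coset contains at most $Q^{-j}|D_j|$ points of $D_j$. Also $|X_t|\le|X_{t+1}|<2Q^jt$, so $A\setminus D_j$ is covered by $2(k+1)Q^j$ cosets. It follows that
\begin{equation}\label{nested}
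|\{a\in D_{j+1}:a+x\in A\setminus D_j\}|\le\eps|D_{j+1}|\qquad(x\in G).
\end{equation}

We claim that $|D_{j+R}|\ge|D_j|/(2k^2)$ for some $j$. If not, pick $a_s\in D_{j(s)}$ uniformly and independently for $0\le s\le k$. For $s<s'$ we have $\mathbb P(a_s=a_{s'})\le\eps$, and by \eqref{nested}
\[
\mathbb P(a_s+a_{s'}\in A)\le\eps+\frac{|D_{j(s')-1}|}{|D_{j(s)}|}\le\eps+\frac1{2k^2}.
\]
The union bound again contradicts $\phi(A)\le k$. Fix $j$ as in the claim, and put $A_s:=D_{j+R-s}$ for $0\le s\le R$. These sets satisfy the hypotheses of Lemma \ref{vanish}, with $E=\eps|A_R|$. Each coset contains at most $E$ points of $A_R$.

We now pass to additive energy, as in \cite{ssv}. By Tur\'an's theorem, $A_0$ contains at least $|A_0|^2/k-|A_0|$ ordered adjacent pairs. By \eqref{closed}, at least $|A_0|^2/(2k)$ of them have their sum in $A_1$. The Cauchy--Schwarz inequality and Theorem \ref{tools}(i) give $B\subseteq A_0$ with $|B|\ge k^{-O(1)}|A_R|$ and $|B+B|\le k^{O(1)}|B|$. These constants do not depend on $C_0$, so we may fix $C_0$ to ensure that
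\[
2(6k)^{k+1}E<\gamma|B|/4 .
\]
In particular $B_i:=B$ satisfies \eqref{b2}.

Call $x$ \emph{popular} if $|(x+B)\cap A|>\gamma|B|$. In that case $|(x+B)\cap A_1|>\gamma|B|/2$ by \eqref{closed}. Let $Z$ be a maximal set of popular elements whose translates $z+B$ are disjoint. Then $|Z|\le k^{O(1)}$, and $B^*:=Z+B+B-B$ contains $x+B$ for every popular $x$, including $x=0$. By Theorem \ref{tools}(ii) we have $|B^*+B^*|\le k^{O(1)}|B|$. By Theorem \ref{tools}(iii), $B^*$ lies in a coset progression $P$ of rank $k^{O(1)}$ with $|P|\le\exp(k^{O(1)})|B|$.

Let $H_i$ be the group given by Lemma \ref{rect} for $P$ and $T=2^R$. Then $|H_i|\le\exp(k^{O(1)})|B|$. By Lemma \ref{vanish}, fewer than $\gamma|B|/4$ elements of $A_1\cap P$ lie outside $H_i$. Thus $H_i$ contains most of $B$, which gives (i). Moreover, for each popular $x$ there is $b\in B$ with both $b$ and $x+b$ in $H_i$. Hence $x\in H_i$, which is \eqref{b1}.
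\end{proof}

\section{Reduction to 2-torsion}

We next arrange that the cosets have order a small power of two.

\begin{proposition}[Covering by torsion cosets]\label{torsion}
There are finite subgroups $H_1,\dots,H_m$ with $0\le m\le k$, positive integers $n,L\le k^{O(1)}$ and $M\le\exp(k^{O(1)})$, and a span $P$ of at most $n$ elements, such that:
\begin{itemize}
\item[(i)] $|A\cap H_l|\ge|H_l|/M$ for all $l\in[m]$;
\item[(ii)] a sum-avoiding subset of $A$ disjoint from $H_1\cup\dots\cup H_m$ has at most $k-m$ elements;
\item[(iii)] $A\subseteq\bigcup_{l=0}^m(P+H_l)$, and $(m+1)|P|\le M$;
\item[(iv)] $A$ is covered by at most $M$ sets, each of which is a point or a coset $x+H_l$ with $l\in[m]$ and $2^Lx\in H_l$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with the groups of Proposition \ref{coset}. Take a maximal sequence in $A$ which is dissociated modulo each of $H_0,\dots,H_m$. Each coset in Proposition \ref{coset}(iii) contains at most one of its subset sums. By Lemma \ref{diss}(i), its length is at most some positive integer $n\le k^{O(1)}$. By maximality, its span $P$ satisfies the inclusion in (iii).

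Put $L:=10kn^2$. Let $F_l$ be generated by $H_l$ and the elements of $P$ of order less than $2^{L+1}$ modulo $H_l$. An irredundant list of such generators is dissociated modulo $H_l$. So Lemma \ref{diss}(ii) gives $[F_l:H_l]\le2^{10n^2(L+1)}$. Properties (i)--(iii) therefore hold for the groups $F_l$, and we shall prove (iv) for them.

Suppose that $10n^2$ of the terms $x,2x,\dots,2^Lx$ lie in $P+H_l$. They are not dissociated modulo $H_l$, so $x$ has order less than $2^{L+1}$ modulo $H_l$. These terms then lie in $F_l$, and hence $2^Lx\in F_l$.

For $I\subseteq\{0,\dots,m\}$ write $H_I:=\bigcap_{l\in I}H_l$, with $H_\emptyset:=G$. Call a coset $x+H_I$, labelled by $I$, \emph{final} if $0\in I$ or if $2^Lx\in F_l$ for some $l\in I$. Suppose that it is not final. By the previous paragraph there is $j\le L$ such that $2^jx\notin P+H_l$ for all $l\in I$. By (iii), the set $A\cap(2^jx+H_I)$ is covered by $(m+1)3^n$ cosets of the groups $H_{I\cup\{l\}}$ with $l\notin I$.

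If $A\cap(2y+H_I)$ is covered by $N$ cosets of these groups, then $A\cap(y+H_I)$ is covered by $k(N+1)$ of them. Indeed, if $S$ is a maximal sum-avoiding subset of $A\cap(y+H_I)$, then every other element of this set lies in $(A\cap(2y+H_I))-S$. Applying this $j$ times, we cover $A\cap(x+H_I)$ by $\exp(k^{O(1)})$ cosets whose labels strictly contain $I$.

Starting from $G$ and repeating at most $m+1$ times, we cover $A$ by $\exp(k^{O(1)})$ final cosets. Each is a point or lies in a coset $x+F_l$ with $2^Lx\in F_l$.
\end{proof}

For the rest of the paper we fix the data of Proposition \ref{torsion}, and write
\[
r:=k-m,\qquad \tilde H_l:=\{x\in G:2^Lx\in H_l\}.
\]
If $m=k$, then $A\subseteq H_1\cup\dots\cup H_m$ by (ii), and this persists when the groups are enlarged.

\begin{proof}[Proof of Theorem \ref{odd}]
The groups $\tilde H_1,\dots,\tilde H_m$ cover all but $M$ elements of $A$. We have $|\tilde H_l|\le|G[2]|^L|H_l|$, so the density bound follows from Proposition \ref{torsion}(i).
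\end{proof}

\section{Admissible families and signs}

Only the classes of an element modulo $H_1,\dots,H_m$ will matter in this section. For later use we allow some of these classes to be unspecified.

\begin{definition}[Cells]
A \emph{cell} is a tuple $c=(c_1,\dots,c_m)$ in which each $c_l$ is a coset of $H_l$ or the symbol $*$. It \emph{contains} $x\in G$ if $x\in c_l$ whenever $c_l\ne*$. Cells are added coordinatewise, and any sum involving $*$ equals $*$. A statement $c_l\subseteq U$ includes the assertion that $c_l\ne*$. \emph{Families} of cells are finite and may have repeated members.

A family is \emph{separated on} $I\subseteq[m]$ if, for each $l\in I$, each coset of $H_l$ in $\tilde H_l$ occurs as the $l$th coordinate of the sum of at most one non-empty subfamily.
\end{definition}

For a finite group $\Gamma$ of order $p_1\cdots p_t$, with the $p_i$ prime, put $\kappa(\Gamma):=\sum_i\lceil\log p_i\rceil$. This integer lies between $\log|\Gamma|$ and $2\log|\Gamma|$.

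\begin{definition}[Admissibility]
Let $H\supseteq H_l$ be a finite subgroup. A family is \emph{admissible at $l$ over $H$} if, for each finite subgroup $F\supseteq H$, at most $\kappa(F/H)$ members have $c_l\subseteq F$. We omit ``over $H$'' when $H=H_l$.
\end{definition}

The next lemma is the usual argument with tight sets from the theory of polymatroids \cite{edmonds}.

\begin{lemma}[Tight groups]\label{tight}
Let $S$ be admissible at $l$ over $H$. There is a finite subgroup $F\supseteq H$ such that exactly $\kappa(F/H)$ members of $S$ have $c_l\subseteq F$, and such that any cell whose addition to $S$ destroys this admissibility has $c_l\subseteq F$. In particular $[F:H]\le2^{|S|}$.
\end{lemma}

\begin{proof}
Let $f(F)$ count the members with $c_l\subseteq F$. Call $F$ tight if $f(F)=\kappa(F/H)$; thus $H$ is tight. If $F$ and $F'$ are tight, then
\begin{align*}
f(F+F')&\ge f(F)+f(F')-f(F\cap F')\\
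&\ge\kappa(F/H)+\kappa(F'/H)-\kappa((F\cap F')/H)=\kappa((F+F')/H),
\end{align*}
so $F+F'$ is tight. Tight groups have index at most $2^{|S|}$ over $H$, so one of them contains all the others. Since $\kappa$ is integer valued, adding one cell can violate the condition only at a tight group.
\end{proof}

We refer to $F$ as the \emph{tight group} of $S$ at $l$. The following lemma is the source of the factor $2^k$ in our bounds.

\begin{lemma}[Signs]\label{signs}
Let $I\subseteq[m]$, and let $T\ge N\ge1$ be integers. Let $S$ be a non-empty family which is admissible at each $l\in I$, and suppose that no $N$ members are separated on $I$. Then there are a subfamily $S'$ with $|S'|\ge|S|/2$ and, for each $l\in I$, a function $h_l$ on a union $U_l$ of cosets of $\tilde H_l$, which is $T$-additive modulo $\tilde H_l$, such that
\begin{equation}\label{kraft}
\sum_{c\in S'}2^{-s(c)}\le(kN)^{O(1)}\log(2T|S|).
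\end{equation}
Here $s(c)$ is the number of $l\in I$ at which $c$ is \emph{signed}, meaning that $c_l\subseteq U_l$ and $h_l(c_l)\ne0$. In particular,
\begin{equation}\label{rough}
|S|\le2^{|I|}(kN)^{O(1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D:=8kN\log(6\cdot2^LT|S|)$. For a subfamily $B$, choose a representative of $c_l$ for each member $c$ of $B$ with $c_l\ne*$. Let $P_l(B)$ be the sum of $H_l$ and the span of these representatives, and put $\tilde P_l(B):=P_l(B)+\tilde H_l$.

For each $l\in I$ we find a subfamily $\Gamma_l$ such that, whenever $|B|\le N$, each of the sets
\begin{equation}\label{light}
P_l(B)\setminus P_l(\Gamma_l),\qquad \tilde P_l(B)\setminus\tilde P_l(\Gamma_l)
\end{equation}
contains $c_l$ for at most $D$ members $c$ of $S$. Start with $\Gamma_l$ empty, and adjoin any $B$ which violates this condition. Each step brings more than $D$ new members into $P_l(\Gamma_l)$ or into $\tilde P_l(\Gamma_l)$. So we finish with $|\Gamma_l|\le2N|S|/D$.

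Apply Lemma \ref{rect} to $P_l(\Gamma_l)$, with $2^LT$ in place of $T$. We obtain $h_l$ and $F_l$ with
\[
\kappa(F_l/H_l)\le2|\Gamma_l|\log(6\cdot2^LT|S|)\le|S|/(2k).
\]
Multiplying relations by $2^L$ shows that $h_l$ is $T$-additive modulo $\tilde H_l$. It therefore extends, with this property, to $U_l:=\tilde P_l(\Gamma_l)$. Let $S'$ be obtained by deleting the members with $c_l\subseteq F_l$ for some $l\in I$. By admissibility $|S'|\ge|S|/2$.

For $\sigma\in\{-1,1\}^I$, let $S_\sigma$ consist of those $c\in S'$ with $\sigma_lh_l(c_l)>0$ at every $l$ where $c$ is signed. The left side of \eqref{kraft} is the average of $|S_\sigma|$. So it suffices to show that $|S_\sigma|\le N(N+2kD)$ for all $\sigma$.

If this fails, sample $N$ members of $S_\sigma$ uniformly and independently. By the union bound there is an outcome with two properties. First, no member is sampled twice. Second, for each sampled $c$ and each $l\in I$, neither set in \eqref{light} contains $c_l$ when $B$ consists of the other $N-1$ samples. We show that this sample is separated on $I$, contrary to hypothesis.

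Fix $l\in I$, and consider a non-empty subfamily whose sum has $l$th coordinate inside $\tilde H_l$. Each of its members $c$ has $c_l\subseteq\tilde P_l(B)$, with $B$ as above, and hence $c_l\subseteq U_l$. Their heights sum to zero, and no two have opposite signs, so all these heights vanish. Since the members belong to $S'$, none of them has $c_l\subseteq P_l(\Gamma_l)$. Now if two different such subfamilies gave the same coset, a member of their symmetric difference would have $c_l\subseteq P_l(B)\setminus P_l(\Gamma_l)$, which is excluded.

This proves \eqref{kraft}. Taking $T=N$ and using $s(c)\le|I|\le k$ gives \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
Associate to each $x\in A$ the cell $(x+H_l)_{l\in[m]}$. Let $S$ be a maximal subset of $A$ which is dissociated and whose family of cells is admissible at every $l$. Put $N:=\lceil k\log(M+2)\rceil$. If $N$ members were separated on $[m]$, each set in Proposition \ref{torsion}(iv) would contain at most one of their non-empty subset sums. This would contradict Lemma \ref{diss}(i). Hence $|S|\le2^mk^{O(1)}$ by \eqref{rough}. By maximality,
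\[
A\subseteq F_1\cup\dots\cup F_m\cup\Span(S),
\]
where the $F_l$ are the tight groups.

Suppose first that $m\ge1$. Apply Lemma \ref{rect} to $F_l+\Span(S)$ with $T=2$. We obtain heights $h_l$ and groups $H_l^*\supseteq F_l$ with $[H_l^*:H_l]\le\exp(2^kk^{O(1)})$, so $A$ has the required density in $H_l^*$. Every element of $A\setminus\bigcup H_l^*$ belongs to one of the $2^m$ sets
\[
Y_\sigma:=\{a\in A\cap\Span(S):\sigma_lh_l(a)>0\text{ for all }l\in[m]\},\qquad\sigma\in\{-1,1\}^m.
\]
These sets are disjoint from the $F_l$. If $a,b\in Y_\sigma$ are adjacent, then by additivity $a+b$ lies in no $F_l$. So it lies in $\Span(S)$, and hence in $Y_\sigma$.

We finish with Choi's argument \cite{choi}. List $Y_\sigma$ in decreasing order of $|h_1|$. The $i$th element has at most $i-1$ neighbours in $Y_\sigma$, because its sums with them come earlier in the list. Repeatedly select the first remaining element and delete it together with its neighbours. By induction, $t$ selections delete at most $2^t-1$ elements. At most $r$ selections are possible, by Proposition \ref{torsion}(ii). The residual set therefore has at most $2^m(2^r-1)<2^k$ elements.

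If $m=0$, apply Lemma \ref{rect} to $\Span(S)$ over the trivial group. We obtain a single height function and a group $H^*$ of order $\exp(k^{O(1)})$. The same argument gives $|A\setminus H^*|\le2(2^k-1)$. We use the one group $H^*$ if it meets $A$, and no group otherwise. In either case there are fewer than $k$ groups.
\end{proof}

\section{Main argument}

We now prove the upper bound in Theorem \ref{main}. By Theorem \ref{residual} we may assume that $k$ is large, and by Proposition \ref{torsion} we may assume that $r\ge1$. Put $K:=2k^2$.

\subsection{Rich cells}

A cell $c$ is \emph{$\lambda$-rich} if there is a random element $a$ of $A$, always contained in $c$, such that
\[
\mathbb P(a\in x+H_l)\le1/\lambda\qquad\text{for all $x\in G$, whenever $l=0$ or $c_l=*$.}
\]
The advantage of a rich cell over a single element is that it can be added to itself.

\begin{lemma}[Properties of rich cells]\label{rich}
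\leavevmode
\begin{itemize}
\item[(i)] For $\lambda\ge1$, all but at most $((m+1)\lambda)^{m+1}$ elements of $A$ are contained in $\lambda$-rich cells.
\item[(ii)] A $2M$-rich cell has a coordinate $c_l\subseteq P+H_l$. It also has a coordinate equal to one of the cosets in Proposition \ref{torsion}(iv).
\item[(iii)] Let $c^0,\dots,c^t$ be cells, not necessarily distinct, where $c^i$ is $\lambda_i$-rich and $\lambda_i\ge4K$. Suppose that $t=k$, or that $t=r$ and $c^i_l\ne H_l$ for all $i,l$. Then $c^i+c^j$ is $\min(\lambda_i,\lambda_j)/K$-rich for some $i<j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that $c$ is not $\lambda$-rich. Take a maximal set of elements of $A$ in $c$ which are distinct modulo $H_l$ for every $l$ with $c_l=*$. This set has fewer than $\lambda$ elements. Thus the elements of $A$ in $c$ are covered by at most $\lambda$ points and $m\lambda$ cells with fewer stars. Iterate, starting from $(*,\dots,*)$.

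For (ii), use the covers in Proposition \ref{torsion}(iii) and (iv). In either cover some coset contains $a$ with probability at least $1/M$, and this coset must be a coordinate of $c$.

For (iii), take independent random elements $a_i$ witnessing richness. With probability at least $1/2$ they are distinct and, in the second case, lie outside $H_1\cup\dots\cup H_m$. When this happens, two of them are adjacent. So $\mathbb P(a_i+a_j\in A)\ge1/K$ for some $i<j$. Conditioned on this event, $a_i+a_j$ is the required witness.
\end{proof}

Theorem \ref{main} follows from the next proposition.

\begin{proposition}[Admissible families are small]\label{key}
Let $\lambda:=2^{2^k/k}$. A family of $\lambda$-rich cells which is admissible at every $l\in[m]$ has fewer than $40\cdot2^k$ members.
\end{proposition}

Indeed, take a maximal such family, and let $F_1,\dots,F_m$ be its tight groups. Since repetitions are allowed, every $\lambda$-rich cell has $c_l\subseteq F_l$ for some $l$. By Lemma \ref{rich}(i), the $F_l$ cover all but $2^{O(2^k)}$ elements of $A$. Also $|A\cap F_l|\ge2^{-40\cdot2^k}|F_l|/M$. This gives $C(k)\le2^{O(2^k)}$.

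The proof of Proposition \ref{key} needs two more lemmas. The first supplies the hypothesis of Lemma \ref{signs}. Let $j_0$ be the least integer with $2^{j_0}\ge\log(4M)$, and put
\[
N:=(4K)^{j_0+1}\le k^{O(\log k)},\qquad\lambda_0:=4MK^{j_0+1}\le\exp(k^{O(1)}).
\]
Call a family \emph{spread on} $J\subseteq[m]$ if, for each $l\in J$, the $l$th coordinates of its members are cosets which are pairwise distinct modulo $\tilde H_l$.

\begin{lemma}\label{nosep}
Let $J\subseteq[m]$. No family of $N$ cells, all $\lambda_0$-rich, is both spread on $J$ and separated on $[m]\setminus J$.
\end{lemma}

\begin{proof}
Suppose that we have such a family. For $0\le j\le j_0$ we construct a random ordered list $B_j$ of $2^j$ distinct members whose sum is always $\lambda_0/K^j$-rich. It will have these properties:
\begin{itemize}
\item a given member occurs in $B_j$ with probability at most $(2K)^j/N$;
\item for $l\in J$, the $l$th coordinate of the sum lies in a given coset of $\tilde H_l$ with probability at most $K^j/N$;
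\item $B_j$ equals a given list with probability at most $K^{2^j-1}/N^{2^j}$.
\end{itemize}
Let $B_0$ be a uniformly chosen member. Given $B_j$ with $j<j_0$, take two independent copies. By Lemma \ref{rich}(iii), applied to $k+1$ copies, their combined sum is $\lambda_0/K^{j+1}$-rich with probability at least $1/\binom{k+1}2\ge2/K$. They overlap with probability at most $(4K)^j/N\le1/K$. Let $B_{j+1}$ be their concatenation, conditioned on richness and disjointness. This event has probability at least $1/K$, so the three properties follow by induction.

By Lemma \ref{rich}(ii), the sum of $B_{j_0}$ always has a coordinate equal to one of the cosets in Proposition \ref{torsion}(iv). This happens at a coordinate in $J$ with probability at most $kK^{j_0}/N<1/2$. By separation, it happens at a coordinate outside $J$ for at most $M$ unordered subfamilies. Each of these has probability at most $(2^{j_0}K/N)^{2^{j_0}}\le1/(4M)$. The total is less than $1$, a contradiction.
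\end{proof}

The second lemma is about graphs. Its first assertion is classical, and the random choice of sides goes back to Hansel \cite{hansel}. The point of the second assertion is to save a factor $s$ over the trivial bound. A similar saving for Boolean functions appears in \cite{chs}.

\begin{lemma}[Counting components]\label{components}
Suppose that the union of $s$ bipartite graphs on a finite set $V$ has independence number at most $r$. Then $|V|\le r2^s$, and the $s$ graphs have at most $28r2^s$ components in total, counting isolated vertices.
\end{lemma}

\begin{proof}
The union is $2^s$-colourable, which gives the first bound. Let $d_1(v)\le\dots\le d_s(v)$ be the sizes of the components containing $v$, and let $V_t:=\{v:d_t(v)\le t^2\}$.

Fix $t$, and call a component \emph{small} if it has at most $t^2$ vertices. Choose a random side of each component which is not small, and a random ordering of $V$. Select $v$ if it comes first in each of its small components and lies on the chosen side of each of its other components. The selected set is independent. A vertex in exactly $t'\ge t$ small components is selected with probability at least $2^{t'-s}/(t't^2)\ge2^{t-s}/t^3$. Hence $|V_t|\le r2^{s-t}t^3$.

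The total number of components is therefore
\[
\sum_{t=1}^s\sum_{v\in V}\frac1{d_t(v)}\le\sum_{t=1}^s\Big(|V_t|+\frac{|V|}{t^2}\Big)\le r2^s\sum_{t\ge1}\Big(\frac{t^3}{2^t}+\frac1{t^2}\Big)\le28r2^s.\qedhere
\]
\end{proof}

\subsection{Choosing heights}

Suppose that Proposition \ref{key} fails. Then there is a family $S$ of exactly $40\cdot2^k$ cells, all $\lambda$-rich, which is admissible at every $l$. Set
\[
n_1:=10n^2,\qquad T_1:=2^{k^3n_1},\qquad T:=2n_1T_1,\qquad d:=2\lceil\log^3k\rceil,\qquad\Delta:=2^{k-d/2}.
\]
Note that $T\ge N$ and $\log T\le k^{O(1)}$.

By Lemma \ref{nosep} with $J=\emptyset$, we may apply Lemma \ref{signs} to $S$ with $I=[m]$. The right side of \eqref{kraft} is at most $2^u$ for some $u=O(\log^2k)$. So at most $2^k$ members of $S'$ have $s(c)\le k-u$. At least $19\cdot2^k$ members remain. Their existence shows that $m>k-u$, and each of them fails to be signed at fewer than $u$ coordinates.

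A random $d$-element subset of $[m]$ meets a given set of at most $u$ coordinates with probability at most $du/m\le1/19$. We can therefore fix $J\subseteq[m]$ with $|J|=d$, and a subfamily $S_1$ of at least $18\cdot2^k$ cells which are signed at every $l\in J$. We keep the functions $h_l$ for $l\in J$, discard the others, and write $I:=[m]\setminus J$ from now on.

Next we enlarge the groups $H_l$ with $l\in I$. Let $S^*$ be a maximal family of $\lambda_0$-rich cells which is spread on $J$ and admissible at each $l\in I$. By Lemma \ref{nosep} and \eqref{rough} we have $|S^*|\le2^{m-d}k^{O(\log k)}$, so $d|S^*|\le\Delta$. For $l\in I$ let $H_l'$ be the tight group of $S^*$. Maximality gives the following.
\begin{itemize}
\item[(A)] Every $\lambda_0$-rich cell $c$ with no stars in $J$ either has $c_l\subseteq H_l'$ for some $l\in I$, or agrees modulo $\tilde H_l$ with a member of $S^*$ at some $l\in J$.
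\end{itemize}
As long as some element of $P\setminus H_l'$ has order at most $2^\Delta$ modulo $H_l'$, adjoin it to $H_l'$. The adjoined elements are dissociated, so there are fewer than $n_1$ of them by Lemma \ref{diss}(ii). Afterwards (A) still holds, and
\[
\kappa(H_l'/H_l)\le(1+2n_1)\Delta\le2^k/k .
\]

For each $l\in I$ in turn, replace $S_1$ by a maximal subfamily which is admissible at $l$ over $H'_l$. Let $F$ be its tight group. All omitted members have $c_l\subseteq F$, as do exactly $\kappa(F/H_l')$ retained members. At most $\kappa(F/H_l)$ members have this property in all, so at most $\kappa(H_l'/H_l)$ are omitted. Thus at least $17\cdot2^k$ members survive.

Now pigeonhole the signs on $J$, and replace $h_l$ by $-h_l$ where necessary. We obtain a family $S_0$ with
\begin{equation}\label{size}
|S_0|=17\cdot2^{k-d}.
\end{equation}
It is admissible at each $l\in I$ over $H_l'$, and its members have $h_l(c_l)>0$ for all $l\in J$.

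This family is small enough for us to define heights in the remaining coordinates. For $l\in I$, apply Lemma \ref{rect} over $H_l'$ to the span of the generators of $P$ together with representatives of the cosets $c_l\ne*$, $c\in S_0$. We obtain a function $h_l$ which is $T$-additive modulo $H'_l$. Its zeros lie in a group $F$ with $\log[F:H_l']\le2^{k-d}k^{O(1)}\le\Delta$. By the construction of $H_l'$, we conclude:
\begin{itemize}
\item[(B)] For $l\in I$, the function $h_l$ does not vanish on $(P+H_l')\setminus H_l'$.
\end{itemize}

\subsection{Bounding iterated sums}

Consider a finite rooted tree in which every internal node has two children, with leaves labelled by members of $S_0$. Labels may be repeated. For a node $v$, let $c(v)$ be the sum of the labels of the leaves below $v$. When $c(v)_l\ne*$, let $h_l(v)$ be the sum of their $l$th heights; otherwise $h_l(v)$ is undefined. The \emph{depth} of $v$ is its greatest distance to a leaf below it. We call the tree a \emph{derivation} if:
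\begin{itemize}
\item[(a)] the two children of a node never have heights of strictly opposite signs in the same coordinate;
\item[(b)] no node has $c(v)_l\subseteq H_l'$ with $l\in I$;
\item[(c)] the cell of each node of depth $t$ is $\lambda/K^t$-rich.
\end{itemize}
The cell, heights and depth of a derivation are those of its root. Each member of $S_0$ gives a derivation with one node, since admissibility over $H_l'$ implies (b).

\begin{lemma}[Derivations are bounded]\label{bounded}
Every derivation has depth less than $\Delta$ and at most $T_1$ leaves.
\end{lemma}

\begin{proof}
Take a counterexample with as few nodes as possible. It has depth at most $\Delta$ and at most $2T_1$ leaves. Since $\lambda/K^\Delta\ge\lambda_0$, all its cells are $\lambda_0$-rich.

For $l\in J$, the height $h_l$ strictly increases along any path from a leaf to the root. By additivity, the cells on such a path are spread on $J$. By (A) and (b), the path therefore has at most $d|S^*|\le\Delta$ nodes. So the depth is less than $\Delta$, and there must be more than $T_1\ge\Delta^{k^2n_1}$ leaves.

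Suppose that a node $v$ has more than $\Delta^j$ leaves below it, where $j\ge1$. Walk down from $v$, always moving to a child with at least half of the current leaves. We pass at most $\Delta-1$ other children, so one of these has more than $\Delta^{j-1}$ leaves. Hence some node at or below $v$ has two children which both have more than $\Delta^{j-1}$ leaves. If $h_l(v)$ is defined, then by (a) the quantity $|h_l|$ is additive throughout the subtree of $v$. So for any one such $l$, one of the two children has $|h_l|\le|h_l(v)|/2$.

Descend in this way from the root, treating the coordinates $1,\dots,m$ cyclically and recording every $m$th node. We obtain nodes $v_0,\dots,v_{kn_1}$, each below the previous one, such that
\[
|h_l(v_{i+1})|\le|h_l(v_i)|/2\qquad\text{whenever $h_l(v_i)$ is defined.}
\]
By Lemma \ref{rich}(ii), each $v_i$ has a coordinate $l$ with $c(v_i)_l\subseteq P+H_l$. The corresponding height is non-zero. This is clear for $l\in J$, and for $l\in I$ it follows from (b), (B) and additivity.

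Some $n_1$ of the nodes share the same $l$. Their $l$th heights are non-zero and at least halve in absolute value at each step, so they have distinct subset sums. Since $h_l$ is $T$-additive and $T=2n_1T_1$, the $l$th coordinates of these nodes are dissociated modulo $H_l$. This contradicts Lemma \ref{diss}(ii).
\end{proof}

In particular there are only finitely many derivations, and their cells are $\lambda_0$-rich. None of these cells has a coordinate $c_l=H_l$, by (b) for $l\in I$ and by positivity of $h_l$ for $l\in J$. Thus Lemma \ref{rich}(iii) applies to any $r+1$ derivations, with repetitions allowed. It shows that some two of them can be joined under a new root so that (c) holds. We call such a pair \emph{joinable}.

\subsection{Enlarging by index two}

Starting from $F_l^1:=H'_l$, we construct groups $F_l^1\subseteq F_l^2\subseteq\cdots$ for $l\in I$. A derivation $z$ is \emph{absorbed at time $j$} if $h_l(z)=0$ and $c(z)_l\subseteq F_l^j$ for some $l\in I$.

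If some derivation is not absorbed at time $j$, let $z_j$ be one with as many leaves as possible. For every $l\in I$ such that $h_l(z_j)=0$ and $c(z_j)_l+c(z_j)_l\subseteq F_l^j$, let $F_l^{j+1}$ be generated by $F_l^j$ and $c(z_j)_l$. In this case $[F_l^{j+1}:F_l^j]=2$, and we say that $j$ \emph{marks} $l$. For all other $l$ put $F_l^{j+1}:=F_l^j$.

Say that a derivation $z$ \emph{clashes} with $z_j$ at $l\in I$ if $h_l(z)h_l(z_j)<0$, or if
\[
h_l(z)=h_l(z_j)=0\quad\text{and}\quad c(z)_l+c(z_j)_l\subseteq F_l^j .
\]
We claim that if $z$ and $z_j$ are joinable, then they clash at some $l$. This is immediate if the joined tree violates (a), since all heights on $J$ are positive. So assume (a). If the joined tree violates (b) at $l$, then its $l$th height vanishes by additivity. Otherwise it is a derivation with more leaves than $z_j$, and so is absorbed at time $j$. In both cases there is $l\in I$ with $h_l(z)+h_l(z_j)=0$ and $c(z)_l+c(z_j)_l\subseteq F_l^j$. By (a) both heights vanish, and the claim follows.

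Taking $r+1$ copies of $z_j$, we see that $z_j$ clashes with itself. Thus $j$ marks some $l$, and $z_j$ is absorbed at time $j+1$. The process therefore ends, with every derivation absorbed. In particular each member of $S_0$ has a coordinate inside one of the final groups. Each mark increases $\kappa(F_l^j/H_l')$ by one. Since $S_0$ is admissible over the groups $H_l'$, we obtain
\begin{equation}\label{marks}
|S_0|\le|\{(j,l):j\text{ marks }l\}|.
\end{equation}

For $l\in I$, let $\mathcal G_l$ be the graph on the steps of the process in which $j<j'$ are joined if $z_{j'}$ clashes with $z_j$ at $l$. By the claim, the union of these graphs has independence number at most $r$.

\begin{lemma}\label{bip}
The graph $\mathcal G_l$ is bipartite, and each of its components contains at most one step which marks $l$.
\end{lemma}

\begin{proof}
Steps with $c(z_j)_l=*$ are isolated and do not mark $l$. Components with non-zero heights are bipartite by sign and contain no step marking $l$. It remains to consider the steps with $h_l(z_j)=0$. For these choose $x_j\in c(z_j)_l$. Since $z_j$ is not absorbed at time $j$, we have $x_j\notin F_l^j$.

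Suppose that there is an odd cycle. Among its edges $j<j'$, choose one with $j$ as large as possible. Then $x_i+x_{i'}\in F_l^j$ for every edge $ii'$ of the cycle, and an alternating sum gives $2x_j\in F_l^j$. Thus $j$ marks $l$, so $x_j\in F_l^{j+1}$. It follows that $x_{j'}\in F_l^{j+1}\subseteq F_l^{j'}$, a contradiction.

Now suppose that $j$ marks $l$. Consider the set of steps $i$ of height zero with $x_i\in F_l^{j+1}$. It contains $j$, and all its elements satisfy $i\le j$. So any edge $ii'$ at such a step $i$ has $x_i+x_{i'}\in F_l^{j}$, and $i'$ also belongs to the set. Thus $j$ is the last step in its component, which proves the second assertion.
\end{proof}

Combining \eqref{size} and \eqref{marks} with Lemmas \ref{components} and \ref{bip}, we find that
\[
17\cdot2^{k-d}\le28r2^{m-d}=28r2^{-r}\cdot2^{k-d}\le14\cdot2^{k-d}.
\]
This contradiction proves Proposition \ref{key}, and with it Theorem \ref{main}.

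\begin{remark}
The proof gives $1/8\le2^{-k}\log C(k)\le40+o(1)$. We have not determined whether this ratio converges. We also do not know whether a residual set of size $O(2^k)$ and density $2^{-O(2^k)}$ can always be achieved by the same subgroups. Theorem \ref{residual} misses this by a factor $k^{O(1)}$ in the exponent.
\end{remark}

\end{document}
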